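# Sharp rates for the fractional diffusion limit of a kinetic equation in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesbron, Mellet and Puel proved that the linear Boltzmann equation with a heavy-tailed equilibrium and diffuse reflection converges weakly, in an interval, to a fractional Neumann problem. We prove convergence in operator norm, at an algebraic rate, in every bounded Lipschitz domain of $\mathbb R^d$ and for every Maxwell boundary condition. For diffuse reflection in $C^3$ domains we obtain the optimal rate $\varepsilon^{\min(s,\,2-2s)}$. No convexity is assumed.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected Lipschitz domain with outer normal $n$. Fix $s\in(1/2,1)$. Let $F$ be a radial probability density such that, for some $\gamma>0$,
$$\int_{\mathbb R^d}|v|^2\,\big|F(v)-\gamma|v|^{-d-2s}\big|\,dv<\infty. \tag{1.1}$$
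This is weaker than the assumption $F=\gamma|v|^{-d-2s}+O(|v|^{-d-4s})$ of [CMP1, CMP2, C]. We study
$$\varepsilon^{2s}\partial_tf^\varepsilon+\varepsilon v\cdot\nabla_xf^\varepsilon=\rho^\varepsilon F-f^\varepsilon,\qquad \rho^\varepsilon=\int f^\varepsilon dv,\qquad f^\varepsilon(0)=f_{in}. \tag{1.2}$$
A collision frequency $\nu_0\neq1$ is removed by rescaling $\varepsilon$ and $t$. For $x\in\partial\Omega$ and $v\cdot n<0$ we impose the Maxwell condition
$$f^\varepsilon(x,v)=(1-\alpha(x))f^\varepsilon(x,v^*)+\alpha(x)\,c_0F(v)\int f^\varepsilon(x,w)(w\cdot n)_+\,dw. \tag{1.3}$$
Here $v^*=v-2(v\cdot n)n$, $c_0^{-1}=\int(w\cdot n)_+F\,dw$, and $\alpha:\partial\Omega\to[0,1]$ is measurable. Diffuse reflection is $\alpha\equiv1$ and specular reflection is $\alpha\equiv0$.

### 1.2 Previous results

The whole-space limit goes back to [MMM, M]. For whole-space rates see [BM, CMT]. With reflecting walls, the best results I know are the following.

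* Cesbron, Mellet and Puel [CMP2] treat $\Omega=(0,1)$, $\alpha\equiv1$ and $0\le f_{in}\le CF$. They prove weak convergence to the unique solution of a fractional Neumann problem, and leave higher dimensions open.
* In the half-space, [CMP1] ($\alpha=1$) and Cesbron [C] (constant $\alpha$) prove weak convergence along subsequences. For $\alpha>0$ the limit is not identified uniquely. For $\alpha=0$, [C] proves full weak convergence in a class of admissible domains that includes balls.
* Béthencourt and Fournier [BF] prove convergence in law of the position process in smooth, strongly convex domains, for a family of diffuse re-emission laws.
* Herda, Pegon and Tristani [HPT] prove decay to equilibrium with Maxwell conditions, uniformly in $\varepsilon$. They do not study the limit $\varepsilon\to0$.

I know of no convergence rate for (1.2)–(1.3) in any domain, and of no convergence theorem for general non-convex or non-smooth domains.

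### 1.3 New results

In (3.8) we define a closed form $\mathcal E$ with domain $H^s(\Omega)$, depending on $\Omega,\alpha,s,\gamma$. Let $L\ge0$ be its self-adjoint operator on $L^2(\Omega)$, and put
$$\rho(t)=e^{-tL}\rho_{in},\qquad\rho_{in}=\int f_{in}\,dv.$$
Write $x\sim y$ if the open segment $(x,y)$ lies in $\Omega$. For $\alpha\equiv1$ and $u,w\in H^1(\Omega)$ we will see that
$$\mathcal E(u,w)=\int_\Omega\mathcal J[u]\cdot\nabla w,\qquad \mathcal J[u](x)=\gamma\,\Gamma(2s-1)\int_{y\sim x}\frac{(y-x)\cdot\nabla u(y)}{|y-x|^{d+2s}}\,(y-x)\,dy. \tag{1.4}$$
The limit problem is then $\partial_t\rho=\operatorname{div}\mathcal J[\rho]$ with $\mathcal J[\rho]\cdot n=0$. For convex $\Omega$, $\mathcal J$ is the flux $\kappa D_N^{2s-1}$ of [CMP2].

**Theorem 1 (Lipschitz domains, all Maxwell conditions).** There are $\theta\in(0,2-2s]$ and $C,c,\varepsilon_0>0$, depending only on $\Omega,s,F$, with the following property. For every $\alpha$, every $f_{in}\in L^2_{F^{-1}}(\Omega\times\mathbb R^d)$, all $\varepsilon\le\varepsilon_0$ and all $t>0$,
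$$\|f^\varepsilon(t)-\rho(t)F\|_{L^2_{F^{-1}}}\le Ce^{-ct}\Big(\frac{\varepsilon^\theta}{t}+\frac{\varepsilon^s}{\sqrt t}\Big)\|f_{in}\|_{L^2_{F^{-1}}}. \tag{1.5}$$
If $f_{in}=\rho_{in}F$, then also
$$\|\rho^\varepsilon(t)-\rho(t)\|_{L^2}\le Ce^{-ct}\,\frac{\varepsilon^\theta}{t}\,\|\rho_{in}\|_{L^2}. \tag{1.6}$$

The left side of (1.5) is also at most $2\|f_{in}\|_{L^2_{F^{-1}}}$. Hence $f^\varepsilon\to\rho F$ strongly in $L^p(0,\infty;L^2_{F^{-1}})$ for all $p<\infty$.

**Theorem 2 (sharp rate).** Let $\alpha\equiv1$ and let $\Omega$ be of class $C^3$ (an interval if $d=1$). Then $(1+L)^{-1}:L^2(\Omega)\to H^a(\Omega)$ is bounded for all $a<s+\frac12$, and Theorem 1 holds with $\theta=2-2s$.

**Theorem 3 (optimality).** In the setting of Theorem 1, let $f_{in}=\rho_{in}F$ with $\rho_{in}$ non-constant.

1. For all $0<t_1<t_2$, $\ \liminf_{\varepsilon\to0}\varepsilon^{-s}\|f^\varepsilon-\rho F\|_{L^2(t_1,t_2;L^2_{F^{-1}})}>0$.
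2. If $F\le\gamma|v|^{-d-2s}$, as for $F=\gamma(1+|v|^2)^{-(d+2s)/2}$, then
$$\liminf_{\varepsilon\to0}\ \varepsilon^{2s-2}\int_0^\infty e^{-t}\|\rho^\varepsilon(t)-\rho(t)\|_{L^2}\,dt>0.$$

So neither of the exponents $s$ and $2-2s$ can be increased. Already for the interval, these theorems remove the bound on the data in [CMP2] and replace weak convergence by norm convergence at the optimal rate. We do not treat the other wall laws, the range $s\le1/2$, or the pathwise convergence covered by [BF].

### 1.4 Method and conventions

We treat the density re-emitted by the wall as an independent unknown. Different speeds then decouple, and the stationary problem becomes a minimisation problem (§3–4). Velocity reversal gives a resolvent bound that replaces analyticity of the semigroup (§5). In non-convex domains, regularity rests on a bound for the measure of almost grazing rays (§6).

The auxiliary transport problem comes from [M, CMP1]. Quadratic forms are used for one-dimensional interface problems in [BKM], and the symmetry of the limit is noted in [CMP1, BF]. The constraint $x\sim y$ appears for absorbing walls in [AS]. Lemma 6 is a Šneĭberg-type argument, as in [ABES].

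We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and products, and $q(u)=q(u,u)$ for quadratic forms. Further, $d_x=\operatorname{dist}(x,\partial\Omega)$, $\sigma$ is surface measure, and $d\omega$ is the uniform probability on the unit sphere $\mathbb S$, whose area is $|\mathbb S|$. Functions are real except where a complex parameter appears.

We use the following standard facts on Sobolev spaces in Lipschitz domains (see [G]).

* With $\Lambda=(1-\Delta_{\rm Neumann})^{1/2}$, the norm $\|u\|_a:=\|\Lambda^au\|$ is equivalent to the $H^a(\Omega)$ norm for $0\le a\le1$.
* The trace theorem holds, and $\|u\|^2_{L^2(\partial\Omega)}\le C\|u\|\|u\|_1$.
* Let $\widetilde H^\beta$ be the closure of $C_c^\infty(\Omega)$ in $H^\beta(\mathbb R^d)$. Then $\widetilde H^s$ consists of the $H^s(\Omega)$ functions with zero trace.
* For $0<\beta<1/2$,
$$\|d_x^{-\beta}u\|+\|1_\Omega u\|_{H^\beta(\mathbb R^d)}\le C\|u\|_\beta. \tag{1.7}$$

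## 2. The kinetic semigroup

For $x\in\overline\Omega$ let $\tau(x,\omega)=\sup\{\ell\ge0:x+t\omega\in\Omega\text{ for }0<t<\ell\}$. By the area formula, almost every line of direction $\omega$ meets $\Omega$ in finitely many intervals, called chords, and
$$\int_\Omega\varphi\,dx=\int_{\partial\Omega}(\omega\cdot n)_+\int_0^{\tau(z,-\omega)}\varphi(z-t\omega)\,dt\,d\sigma(z). \tag{2.1}$$
If $h$ and $v\cdot\nabla h$ are in $L^2$, then $h$ is absolutely continuous on almost every chord. Its endpoint values are the outgoing and incoming traces $h_+$ and $h_-$. Green's formula holds when these are square integrable with weight $|v\cdot n|$.

Put $h=f/F$ and $H=L^2(\Omega\times\mathbb R^d,F\,dx\,dv)$. Let
$$Ph=\int hF\,dv,\qquad P^\perp=1-P,\qquad Jh(x,v)=h(x,-v),$$
and let $\Pi$ be the orthogonal projection onto constants. We identify $PH$ with $L^2(\Omega)$. For a function $b$ on $\partial\Omega$, consider the boundary condition
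$$h_-(z,v)=(1-\alpha)h_+(z,v^*)+\alpha\,b(z). \tag{2.2}$$
Condition (1.3) is (2.2) with $b=\mathcal Dh:=c_0\int h_+(v\cdot n)_+F\,dv$.

If $(h,b)$ and $(h',b')$ satisfy (2.2), then
$$\langle v\cdot\nabla h,Jh'\rangle-\langle Jh,v\cdot\nabla h'\rangle=\iint\alpha\,(h_+b'-b\,h'_+)\,(v\cdot n)_+. \tag{2.3}$$
This holds for the velocity measure $F\,dv$ and also for $d\omega$. Indeed, by Green's formula the left side is $\iint[h_+(v)h'_-(-v)-h_-(-v)h'_+(v)](v\cdot n)_+$, and the specular parts cancel under $v\mapsto-v^*$.

Let $A_0=v\cdot\nabla$, defined on those $h\in H$ with $v\cdot\nabla h\in H$ whose traces are square integrable and satisfy (2.2) with $b=\mathcal Dh$. By Green's formula and Jensen's inequality, $A_0$ is accretive.

Let $0\le g\le1$. Starting from $h^0=0$, solve $h^{k+1}+\varepsilon v\cdot\nabla h^{k+1}=g$ along chords, with incoming data computed from $h^k_+$. The iterates increase and are at most $1$. Their limit is a bounded solution of $(1+\varepsilon A_0)h=g$. Thus $1+\varepsilon A_0$ has dense range, and the closure $A$ of $A_0$ is m-accretive.

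By (2.3), $JAJ\subset A^*$. Maximality gives
$$A^*=JAJ. \tag{2.4}$$

Set $G_\varepsilon=\varepsilon^{-2s}(\varepsilon A+P^\perp)$ and $S_\varepsilon(t)=e^{-tG_\varepsilon}$. This is a contraction semigroup, and the solution of (1.2)–(1.3) is $f^\varepsilon=F\,S_\varepsilon(t)(f_{in}/F)$.

Every weak solution $h=f/F\in L^2_{\rm loc}([0,\infty);H)$ in the sense of [CMP2, C] equals this one. Indeed, the test functions there include $\chi(t)k$ with $k\in JD(A_0)$, which is a core for $G_\varepsilon^*$. So $y=(1+G_\varepsilon)^{-1}h$ is a strong solution of $y'+G_\varepsilon y=0$, and it is unique by accretivity.

## 3. Forms at fixed speed

Let $X=L^2(\Omega)\times L^2(\partial\Omega)$ and $\|b\|_\alpha^2=\int\alpha b^2d\sigma$. We identify $u\in H^a(\Omega)$, $a>1/2$, with $(u,u|_{\partial\Omega})\in X$. Let $\Sigma=\partial\Omega\times\mathbb S$ carry the measure $(\omega\cdot n)_+d\sigma\,d\omega$.

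Let $r>0$ and let $U=(u,b)$ be bounded. The iteration of §2 gives a bounded solution of
$$h+r\,\omega\cdot\nabla h=u\quad\text{on }\Omega\times\mathbb S,\qquad\text{with boundary condition (2.2)}. \tag{3.1}$$
For $U'=(u',b')$ define
$$q_r(U,U')=\langle u-h,u'\rangle+r\int_\Sigma\alpha\,(b-h_+)\,b'. \tag{3.2}$$
By Green's formula, $\langle u-h,h\rangle=\frac r2\int_\Sigma\big[h_+^2-((1-\alpha)h_++\alpha b)^2\big]$. Expanding the square gives
$$q_r(U)=\|u-h\|^2+\frac r2\int_\Sigma\alpha(2-\alpha)(b-h_+)^2. \tag{3.3}$$
Taking $U=0$ shows that $h$ is unique. By (2.3), $q_r$ is symmetric.

For Lipschitz $w$, Green's formula and $\int\omega\,d\omega=0$ give
$$q_r(U,w)=r\langle u-h,\omega\cdot\nabla w\rangle. \tag{3.4}$$
Apply Cauchy–Schwarz in (3.2) and (3.4), using (3.3) and $\int(\omega\cdot n)_+d\omega\le\frac12$. This yields
$$q_r(U)\le\|u\|^2+r\|b\|_\alpha^2,\qquad q_r(w)\le r^2\|\nabla w\|^2. \tag{3.5}$$
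Therefore $q_r$ and the maps $U\mapsto h$, $U\mapsto\sqrt\alpha\,h_+$ extend continuously to $X$. Formulas (3.2)–(3.5) then hold for $U,U'\in X$ and $w\in H^1$.

The next lemma is a converse to (3.5). Define
$$K_r(U)=\inf_{w\in H^1(\Omega)}\big\{\|u-w\|^2+r\|b-w\|_\alpha^2+r^2\|\nabla w\|^2\big\}.$$

**Lemma 4.** There are $r_0\in(0,1]$ and $C$, depending only on $\Omega$, such that $K_r(U)\le Cq_r(U)$ for all $r\le r_0$ and $U\in X$.

*Proof.* By continuity we may take $U$ bounded. Since $\Omega$ is Lipschitz, there are $r_0$, a finite smooth partition of unity $(\chi_j)$ on $\overline\Omega$, and closed balls $B_j\subset\{\frac12<|y|<1\}$ such that, for $y\in B_j$:

* $x+ty\in\Omega$ whenever $x\in\overline\Omega\cap\operatorname{supp}\chi_j$ and $0<t\le r_0$;
* $-y\cdot n(z)\ge c$ for almost every $z\in\partial\Omega\cap\operatorname{supp}\chi_j$.

Take smooth probability densities $\eta_j$ supported in $B_j$, and set
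$$w(x)=\int k_r(x,y)u(y)\,dy,\qquad k_r(x,y)=\sum_j\chi_j(x)\,r^{-d}\eta_j\Big(\frac{y-x}r\Big).$$
We have $\int k_r\,dy=1$ and $|k_r|+r|\nabla_xk_r|\le Cr^{-d}$. In polar coordinates this gives, for $x\in\Omega$ and $z\in\partial\Omega$,
$$|w(x)-u(x)|^2+r^2|\nabla w(x)|^2\le\frac Cr\int_{\mathbb S}\int_0^{r\wedge\tau(x,-\omega)}|u(x-t\omega)-u(x)|^2dt\,d\omega,$$
$$r|w(z)-b(z)|^2\le C\int_{\mathbb S}(\omega\cdot n)_+\int_0^{r\wedge\tau(z,-\omega)}|u(z-t\omega)-b(z)|^2dt\,d\omega.$$
Let $E=u-h=r\omega\cdot\nabla h$. Along a chord,
$$|u(x-t\omega)-h(x,\omega)|\le|E(x-t\omega,\omega)|+\frac1r\int_0^t|E(x-t'\omega,\omega)|\,dt'.$$
The same holds at $x=z$, with $h_+$ in place of $h$.

By Minkowski's inequality, the first right-hand side has integral over $\Omega$ at most $C\|E\|^2$. By (2.1), the second has integral against $\alpha\,d\sigma$ at most $C\|E\|^2+Cr\int_\Sigma\alpha(b-h_+)^2$. Now use (3.3). ∎

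Lemma 4 and Poincaré's inequality give
$$q_r(U)\ge cr^2\|u-\Pi u\|^2\qquad(r\le r_0). \tag{3.6}$$

**Lemma 5.** For $\frac12<a<1$ and $u\in H^a(\Omega)$,
$$q_r(u)\le Cr^{2a}\|u\|_a^2,\qquad c\|u\|_a^2\le\|u\|^2+\int_0^\infty q_r(u)\frac{dr}{r^{1+2a}}\le C\|u\|_a^2. \tag{3.7}$$
The constants are independent of $\alpha$ and locally uniform in $a$. The first bound also holds for $a=1$.

*Proof.* Let $u_j=1_{[2^j,2^{j+1})}(\Lambda)u$ for $j\ge0$. By (3.5) and the trace inequality, $q_r(u_j)\le C\min\{(2^jr)^2,2^jr\}\|u_j\|^2$. For $2^{-k}\le r<2^{1-k}$, $k\in\mathbb Z$, it follows that
$$r^{-a}q_r(u)^{1/2}\le C\sum_j\min\{2^{(1-a)(j-k)},2^{(\frac12-a)(j-k)}\}\;2^{aj}\|u_j\|.$$
Young's inequality on $\mathbb Z$ gives both upper bounds. The case $a=1$ is (3.5).

For $r\le r_0$, Lemma 4 gives
$$q_r(u)+r^2\|u\|^2\ge c\inf_w\{\|u-w\|^2+r^2\|\Lambda w\|^2\}=c\Big\langle\frac{r^2\Lambda^2}{1+r^2\Lambda^2}u,u\Big\rangle.$$
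Integrating against $r^{-1-2a}dr$ on $(0,r_0)$ gives the lower bound. ∎

**The limit form.** Define
$$\mathcal E(u,w)=\int_0^\infty q_r(u,w)\,\mu(dr),\qquad\mu(dr)=\gamma|\mathbb S|\,r^{-1-2s}dr. \tag{3.8}$$
By Lemma 5, $\mathcal E$ is closed with domain $H^s(\Omega)$. We have $L1=0$, and by (3.6) $L$ has a spectral gap that is uniform in $\alpha$. Put $R=(1+L)^{-1}$ and $\mathcal E_1=\mathcal E+\langle\cdot,\cdot\rangle$.

If $\alpha\equiv1$ and $U=u\in H^1$, integrating (3.1) along chords gives
$$(u-h)(x,\omega)=E_r(x,\omega):=\int_0^{\tau(x,-\omega)}e^{-t/r}\,\omega\cdot\nabla u(x-t\omega)\,dt, \tag{3.9}$$
both on $\Omega\times\mathbb S$ and on $\Sigma$. Insert this in (3.4) and use $\int_0^\infty r^{-2s}e^{-t/r}dr=\Gamma(2s-1)t^{1-2s}$. This proves (1.4).

**Lemma 6.** There are $a\in(s,\min\{1,2s-\frac12\})$ and $C$, independent of $\alpha$, such that $\|Rg\|_a\le C\|g\|$.

*Proof.* Let $\delta_0=\frac12\min\{s-\frac12,1-s\}$. Cauchy–Schwarz in (3.8) and Lemma 5 give
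$$|\mathcal E_1(u,w)|\le C\|u\|_{s+\beta}\|w\|_{s-\beta}\qquad(|\beta|\le\delta_0).$$
For finite sums $\phi,\psi$ of eigenfunctions of $\Lambda$, set
$$\langle M(z)\phi,\psi\rangle=\mathcal E_1(\Lambda^{-s-z}\phi,\Lambda^{-s+\bar z}\psi).$$
This defines a bounded holomorphic family of operators on $L^2(\Omega)$ for $|z|<\delta_0$, and $M(0)\ge c>0$. By the Schwarz lemma, $\|M(\delta)-M(0)\|\le c/2$ for some $\delta\in(0,\delta_0)$ independent of $\alpha$. So $\|M(\delta)^{-1}\|\le2/c$.

The function $u=\Lambda^{-s-\delta}M(\delta)^{-1}\Lambda^{-s+\delta}g$ satisfies $\mathcal E_1(u,w)=\langle g,w\rangle$ for every eigenfunction $w$. Hence $u=Rg$, and $a=s+\delta$ works. ∎

## 4. The stationary problem

Define a measure $\mu_\varepsilon$ on $(0,\infty)$ by $\int\varphi\,d\mu_\varepsilon=\varepsilon^{-2s}\int\varphi(\varepsilon|v|)F\,dv$. Scaling and (1.1) give
$$\int r^pd\mu_\varepsilon\le C\varepsilon^{p-2s}\quad(0\le p<2s),\qquad\int r^pd|\mu_\varepsilon-\mu|\le C\varepsilon^{p-2s}\quad(2s<p\le2). \tag{4.1}$$
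Set
$$\mathcal Q_\varepsilon=\int q_r\,\mu_\varepsilon(dr),\qquad L_\varepsilon=\varepsilon^{-2s}\big(1-P(1+\varepsilon A)^{-1}\big)\big|_{L^2(\Omega)},\qquad R_\varepsilon=(1+L_\varepsilon)^{-1}.$$
The form $\mathcal Q_\varepsilon$ is bounded on $X$. The operator $L_\varepsilon$ is nonnegative, and it is self-adjoint by (2.4). We claim that
$$\langle L_\varepsilon u,u\rangle=\inf_b\mathcal Q_\varepsilon\big((u,b)\big). \tag{4.2}$$
By continuity it suffices to take $u$ bounded. Let $h=(1+\varepsilon A)^{-1}u$ and $b=\mathcal Dh$. On almost every sphere of velocities, $h$ solves (3.1) with $r=\varepsilon|v|$. The boundary term of (3.2) integrates to zero against $\mu_\varepsilon$, because $b=\mathcal Dh$. Thus $\mathcal Q_\varepsilon((u,b),(u',b'))=\langle L_\varepsilon u,u'\rangle$ for all $(u',b')$. So $b$ is a minimiser, and (4.2) follows.

Let $u=Rg$. By (4.2),
$$\langle R_\varepsilon g,g\rangle=\sup_{W=(w,b)\in X}\{2\langle g,w\rangle-\|w\|^2-\mathcal Q_\varepsilon(W)\}.$$
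Replace $W$ by $u+W$ and subtract $\langle Rg,g\rangle=2\langle g,u\rangle-\mathcal E_1(u)$. This gives the exact error formula
$$\langle(R_\varepsilon-R)g,g\rangle=\mathcal E(u)-\mathcal Q_\varepsilon(u)+\sup\{\mathcal R(W)^2:\mathcal Q_\varepsilon(W)+\|w\|^2\le1\}, \tag{4.3}$$
where $\mathcal R(W)=\mathcal Q_\varepsilon(u,W)+\langle u-g,w\rangle$.

**Proposition 7.** For small $\varepsilon$ we have $\|R_\varepsilon-R\|\le C\varepsilon^{2(a-s)}$ in each of the following cases.

(i) $a$ is the exponent of Lemma 6.

(ii) $a=1$, $\alpha\equiv1$, and $R:L^2\to H^{1+\delta}$ is bounded for some $\delta$ with $\max\{0,2s-\frac32\}<\delta<\frac12$.

*Proof.* Let $\|g\|=1$. Since $R_\varepsilon-R$ is self-adjoint, it suffices to bound (4.3). We have $q_r(u)\le Cr^{2a}$, so (4.1) gives $|\mathcal E(u)-\mathcal Q_\varepsilon(u)|\le C\varepsilon^{2(a-s)}$. It remains to show that $|\mathcal R(W)|\le C\varepsilon^{a-s}$ when $\mathcal Q_\varepsilon(W)\le1$.

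For a large fixed $M$ we have $\mu_\varepsilon([\varepsilon/M,M\varepsilon])\ge\frac12\varepsilon^{-2s}$, and $K_r\ge M^{-2}K_\varepsilon$ on this interval. Lemma 4 then gives $K_\varepsilon(W)\le C\varepsilon^{2s}$. So there is $\bar w\in H^1$ with
$$\|w-\bar w\|\le C\varepsilon^s,\qquad\|b-\bar w\|_\alpha\le C\varepsilon^{s-1/2},\qquad\|\nabla\bar w\|\le C\varepsilon^{s-1}.$$
Since $\mathcal E_1(u,\bar w)=\langle g,\bar w\rangle$,
$$\mathcal R(W)=(\mathcal Q_\varepsilon-\mathcal E)(u,\bar w)+\langle u-g,w-\bar w\rangle+\mathcal Q_\varepsilon\big(u,(w-\bar w,0)\big)+\mathcal Q_\varepsilon\big(u,(0,b-\bar w)\big).$$
By Cauchy–Schwarz for $q_r$ and (3.5), the four terms are bounded by constant multiples of
$$\varepsilon^{s-1}\!\int r^{a+1}d|\mu_\varepsilon-\mu|,\qquad\varepsilon^s,\qquad\varepsilon^s\!\int r^ad\mu_\varepsilon,\qquad\varepsilon^{s-1/2}\!\int r^{a+1/2}d\mu_\varepsilon.$$
By (4.1) the first three are $O(\varepsilon^{a-s})$. So is the fourth in case (i), where $a+\frac12<2s$.

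In case (ii) we treat the fourth term using the Neumann condition. Let $p=\frac32+\delta\in(2s,2)$. By (1.7), $\|d_x^{-\delta}\nabla u\|\le C$. In (3.9) use $d_{x-t\omega}\le d_x+t$. Minkowski's inequality gives the first bound below, and Cauchy–Schwarz with (2.1) gives the second:
$$\|E_r\|_{L^2(\{d_x<\eta\}\times\mathbb S)}\le Cr(r+\eta)^\delta,\qquad\|E_r\|_{L^2(\Sigma)}\le Cr^{1/2+\delta}. \tag{4.4}$$
By (3.2), and by (3.5) when $r\ge1$, we get
$$|q_r(u,(0,\varphi))|\le C\min\{r^p,r\}\,\|\varphi\|_{L^2(\partial\Omega)}. \tag{4.5}$$

Fix $\varphi\in C^\infty(\overline\Omega)$ and put $\varphi_\eta=(1-d_x/\eta)_+\varphi$ for $\eta<1$. Then $\|\varphi_\eta\|\le C\eta^{1/2}$ and $\|\nabla\varphi_\eta\|\le C\eta^{-1/2}$. Combine (4.4) with (3.4) for $r\le\eta$, and with (3.2) for $\eta\le r\le1$. Use (3.5) for $r\ge1$. We obtain $|q_r(u,\varphi_\eta)|\le C_\varphi\min\{r^p,r\}$, uniformly in $\eta$. This bound is $\mu$-integrable.

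As $\eta\to0$, we have $\varphi_\eta\to(0,\varphi)$ in $X$ and $\mathcal E(u,\varphi_\eta)=\langle g-u,\varphi_\eta\rangle\to0$. Dominated convergence gives
$$\int q_r(u,(0,\varphi))\,\mu(dr)=0.$$
By (4.5) this extends to all $\varphi\in L^2(\partial\Omega)$. Hence the fourth term is at most
$$C\varepsilon^{s-1/2}\int r^pd|\mu_\varepsilon-\mu|\le C\varepsilon^{1+\delta-s}.\qquad∎$$

## 5. The evolution problem

**Proposition 8.** Suppose that $\|R_\varepsilon-R\|\le C\varepsilon^\theta$ for small $\varepsilon$, where $0<\theta\le2s$. Then (1.5) and (1.6) hold.

Together with Proposition 7(i), this proves Theorem 1.

*Proof.* Let $S(t)=e^{-tL}P$. It suffices to prove
$$\|P(S_\varepsilon(t)-S(t))P\|\le Ce^{-ct}\frac{\varepsilon^\theta}t,\qquad\|P^\perp S_\varepsilon(t)\|+\|S_\varepsilon(t)P^\perp\|\le Ce^{-ct}\frac{\varepsilon^s}{\sqrt t}. \tag{5.1}$$
Both bounds are trivial for $t\le\varepsilon^{2s}$. For $\operatorname{Re}\lambda>0$ put
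$$N_\varepsilon(\lambda)=(\lambda+G_\varepsilon)^{-1},\qquad N(\lambda)=(\lambda+L)^{-1}P,\qquad\Delta(\lambda)=N_\varepsilon(\lambda)-N(\lambda).$$
Both families satisfy the resolvent identity, so
$$\Delta(\lambda)=[1+(\lambda_0-\lambda)N_\varepsilon(\lambda)]\;\Delta(\lambda_0)\;[1+(\lambda_0-\lambda)N(\lambda)]. \tag{5.2}$$

*Step 1: real $\lambda_0\in[1,\varepsilon^{-2s}]$.* Put $z=1+\lambda_0\varepsilon^{2s}\le2$, $\varepsilon'=\varepsilon/z$ and $M=z^{-2s}L_{\varepsilon'}$. For $g=Pg$, the function $h=N_\varepsilon(\lambda_0)g$ solves $z(1+\varepsilon'A)h=Ph+\varepsilon^{2s}g$. Applying $P(1+\varepsilon'A)^{-1}$ gives
$$Ph=(\lambda_0+M)^{-1}(1-\varepsilon^{2s}M)g.$$
By the spectral theorem, on $L^2(\Omega)$,
$$\|PN_\varepsilon(\lambda_0)P-(\lambda_0+L_{\varepsilon'})^{-1}\|\le\varepsilon^{2s}+\frac{z^{2s}-1}{\lambda_0}\le4\varepsilon^{2s}. \tag{5.3}$$
The analogue of (5.2) for $L_{\varepsilon'}$ and $L$, between the points $1$ and $\lambda_0$, has outer factors of norm at most $1$. So $\|(\lambda_0+L_{\varepsilon'})^{-1}-(\lambda_0+L)^{-1}\|\le\|R_{\varepsilon'}-R\|$. Thus $\|P\Delta(\lambda_0)P\|\le C\varepsilon^\theta$.

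*Step 2: complex $\lambda$.* Let $\lambda h+G_\varepsilon h=g$ with $\operatorname{Re}\lambda>0$ and $\xi=\operatorname{Im}\lambda$. Pairing with $h$ and taking real parts gives
$$\|P^\perp h\|^2\le\varepsilon^{2s}\|g\|\|h\|.$$
By (2.4), $JG_\varepsilon$ is self-adjoint. Pairing with $Jh$ and taking imaginary parts therefore gives $|\xi|\,|\langle h,Jh\rangle|\le\|g\|\|h\|$. Since $\langle h,Jh\rangle\ge\|h\|^2-2\|P^\perp h\|^2$, we obtain
$$\|N_\varepsilon(\lambda)\|\le|\xi|^{-1}+2\varepsilon^{2s}. \tag{5.4}$$
Also $\|N_\varepsilon(\lambda)\|\le1/\operatorname{Re}\lambda$ and $N_\varepsilon(\lambda)^*=JN_\varepsilon(\bar\lambda)J$. Hence, for $|\xi|\le\varepsilon^{-2s}$,
$$\|N_\varepsilon(\lambda)\|\le\frac4{|\lambda|},\qquad\|P^\perp N_\varepsilon(\lambda)\|+\|N_\varepsilon(\lambda)P^\perp\|\le\frac{4\varepsilon^s}{|\lambda|^{1/2}}. \tag{5.5}$$

*Step 3: $\varepsilon^{2s}\le t\le1$.* Take $\lambda_0=1/t$ and $\lambda=\lambda_0+i\xi$. By Plancherel's theorem, $\int\|N_\varepsilon(\lambda)g\|^2d\xi\le\pi t\|g\|^2$, and likewise for the adjoint. So the inversion formula
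$$t^2\langle S_\varepsilon(t)g,k\rangle=\frac1\pi\int_{\mathbb R}e^{\lambda t}\langle N_\varepsilon(\lambda)^3g,k\rangle\,d\xi \tag{5.6}$$
converges absolutely. Using (5.4) on the middle factor, the range $|\xi|>\varepsilon^{-2s}$ contributes at most $C\varepsilon^{2s}t\|g\|\|k\|$. The same holds for $S$ and $N$, since $\|N(\lambda)\|\le1/|\lambda|$.

Now let $|\xi|\le\varepsilon^{-2s}$. Insert $P+P^\perp$ to the left of $\Delta(\lambda_0)$ in (5.2), and note that $P^\perp\Delta=P^\perp N_\varepsilon$. Step 1 and (5.5) give
$$\|P\Delta(\lambda)P\|\le C\varepsilon^\theta+C\varepsilon^{2s}(t|\lambda|)^{1/2}\le C\varepsilon^\theta(t|\lambda|)^{1/2}.$$
By (5.5) again, $\|PN_\varepsilon^3P-(PN_\varepsilon P)^3\|\le C\varepsilon^{2s}|\lambda|^{-2}$. Therefore
$$\|P(N_\varepsilon^3-N^3)P\|\le C\varepsilon^\theta t^{1/2}|\lambda|^{-3/2},\qquad\|P^\perp N_\varepsilon^3\|+\|N_\varepsilon^3P^\perp\|\le C\varepsilon^s|\lambda|^{-5/2}.$$
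The integrals of these bounds over $\xi$ are $C\varepsilon^\theta t$ and $C\varepsilon^st^{3/2}$. Dividing (5.6) by $t^2$ proves (5.1) in this range.

*Step 4: $t\ge1$.* Write $t=mt'$ with $m=\lceil t\rceil$, so that $t'\in[\frac12,1]$. Put $Y_\varepsilon=S_\varepsilon(t')-\Pi$ and $Y=S(t')-\Pi$. Both semigroups and their adjoints fix constants, so $S_\varepsilon(t)-\Pi=Y_\varepsilon^m$ and $S(t)-\Pi=Y^m$.

The spectral gap and Step 3 give $\|Y\|,\|Y_\varepsilon\|\le e^{-c}$ for small $\varepsilon$. Hence $\|P^\perp Y_\varepsilon^k\|+\|Y_\varepsilon^kP^\perp\|\le C\varepsilon^se^{-ck}$ for $k\ge1$. Finally,
$$P(Y_\varepsilon^m-Y^m)P=\sum_{k=0}^{m-1}PY_\varepsilon^k(P+P^\perp)(Y_\varepsilon-Y)PY^{m-1-k}$$
has norm at most $Cme^{-cm}(\varepsilon^\theta+\varepsilon^{2s})$. After decreasing $c$, (5.1) follows. ∎

## 6. Proof of Theorem 2

In this section $\alpha\equiv1$ and $\Omega$ is $C^3$. We prove
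$$\|Rg\|_{H^{1+\delta}(\Omega)}\le C\|g\|\qquad(0<\delta<s-\tfrac12). \tag{6.1}$$
Since $2s-\frac32<s-\frac12$, Theorem 2 then follows from Propositions 7(ii) and 8.

Choose $\zeta\in C^3(\mathbb R^d)$ with $\Omega=\{\zeta>0\}$, equal to the signed distance near $\partial\Omega$ and constant outside a compact set. Let $x$ and $y=x+\ell\omega$ lie in $\overline\Omega$. For $0<a<\ell$,
$$\zeta(x+a\omega)\ge(1-a/\ell)\zeta(x)+(a/\ell)\zeta(y)-Ca(\ell-a).$$
Consequently,
$$\zeta(x+a\omega)\le C_1a(\ell-a)\ \text{ for some }a\in(0,\ell)\quad\Longrightarrow\quad d_x+d_y\le C\ell^2. \tag{6.2}$$
In particular this applies whenever $x\not\sim y$.

### 6.1 Two formulas for $\mathcal E$

On $\mathbb R$ write
$$[\phi,\psi]_\beta=\iint\frac{(\phi(t)-\phi(t'))(\psi(t)-\psi(t'))}{|t-t'|^{1+2\beta}}\,dt\,dt',\qquad[\phi]^2_\beta=[\phi,\phi]_\beta.$$
The fundamental theorem of calculus gives $[\phi,\psi]_s=\frac1{s(2s-1)}\iint\phi'(t)\psi'(t')|t-t'|^{1-2s}$.

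For a chord $I$, let $u_I$ be $u|_I$ extended continuously by constants to the whole line. Let $\int\cdots dI$ mean: sum over the chords of the line $y+\mathbb R\omega$, then integrate over $y\in\omega^\perp$ and against $|\mathbb S|\,d\omega$. With $\kappa=\gamma\Gamma(2s+1)$, formula (1.4) becomes
$$\mathcal E(u,w)=\frac\kappa4\int[u_I,w_I]_s\,dI\qquad(u,w\in H^1). \tag{6.3}$$
For $I=(t_0,t_1)$, integrating out the variables outside $I$ gives
$$[u_I]_s^2=\iint_{I^2}\frac{|u(t)-u(t')|^2}{|t-t'|^{1+2s}}+\frac1s\sum_{i=0,1}\int_I\frac{|u(t)-u(t_i)|^2}{|t-t_i|^{2s}}+\frac{|u(t_1)-u(t_0)|^2}{s(2s-1)|I|^{2s-1}}.$$

Let $m=dx+d\sigma$ on $\overline\Omega$. Put $\nu(x,y)=1$ for $x\in\Omega$, and $\nu(x,y)=|(y-x)\cdot n(x)|$ for $x\in\partial\Omega$. The map $y\mapsto(y-x)/|y-x|$ is injective on $\{y\in\partial\Omega:y\sim x\}$, with Jacobian $\nu(y,x)|x-y|^{-d}$. Using this and (2.1), we get
$$\mathcal E(u)=\iint_{x\sim y}|u(x)-u(y)|^2k(x,y)\,dm\,dm,\qquad k(x,y)=\kappa_i\frac{\nu(x,y)\nu(y,x)}{|x-y|^{d+2s}}. \tag{6.4}$$
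Here $i$ is the number of boundary points among $x,y$, and $(\kappa_0,\kappa_1,\kappa_2)=\big(\frac\kappa2,\frac\kappa{4s},\frac\kappa{4s(2s-1)}\big)$. By density and the trace theorem, (6.4) holds on $H^s(\Omega)$.

### 6.2 Few rays are almost grazing

**Lemma 9.** Let $d\ge2$, $x\in\overline\Omega$ and $\eta>0$. The set
$$\Theta_\eta(x)=\{\omega:\ d_{x+a\omega}<\eta\,a\,(\tau(x,\omega)-a)\ \text{ for some }0<a<\tau(x,\omega)\}$$
has measure at most $C\eta$, where $C$ depends only on $\Omega$.

*Proof.* We may assume that $\eta$ is small. Every boundary point lies in a closed ball of a fixed radius $2r_1$ contained in $\Omega^c$. Cover the centres of these balls by finitely many balls $B(o_j,r_1)$. Let $O_j\subset\Omega^c$ be the union of those exterior balls whose centre is in $B(o_j,r_1)$. Each of them contains $B(o_j,r_1)$. So $O_j$ is star-shaped about $o_j$, and by convexity
$$\operatorname{dist}(p,O_j)<\lambda r_1,\quad0<\lambda\le1\quad\Longrightarrow\quad p+\lambda(o_j-p)\in O_j. \tag{6.5}$$
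The sets $O_j$ cover $\partial\Omega$. It therefore suffices to treat one nonempty $O=O_j$, with $\operatorname{dist}(\cdot,O)$ in place of the distance to the boundary. Write $o=o_j$ and $D=|o-x|>0$.

Fix an open two-dimensional half-plane bounded by the line through $x$ and $o$. For $p$ in it, let $\varphi(p)$ and $\psi(p)$ be the angles of the triangle $xop$ at $x$ and at $o$. With $p$ ranging over this half-plane, define the nondecreasing function
$$\Psi(\varphi)=\inf\big(\{\psi(p):p\in O,\ \varphi(p)\ge\varphi\}\cup\{\pi\}\big).$$
Let $\omega$ be the direction with angle $\varphi$, and let $\tau=\tau(x,\omega)>0$. Along this ray,
$$\frac d{dt}\psi(x+t\omega)=\frac{D\sin\varphi}{|x+t\omega-o|^2}\ge cD\sin\varphi. \tag{6.6}$$

We have $\Psi(\varphi)\ge\psi(x+\tau\omega)$. Otherwise some $q\in O$ has $\varphi(q)\ge\varphi$ and $\psi(q)<\psi(x+\tau\omega)$. The segment $[q,o]\subset O$ then meets the ray strictly between $x$ and $x+\tau\omega$. That point lies in $\Omega$, which is impossible.

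Now suppose that $p=x+a\omega$ satisfies $\operatorname{dist}(p,O)<\eta a(\tau-a)$. Put $\lambda=\eta a(\tau-a)/r_1$ and $p'=p+\lambda(o-p)$. Then $p'\in O$ by (6.5), and $\psi(p')=\psi(p)$. For small $\eta$, the component of $p'-x$ along $\omega$ is at least $a/2$. Its orthogonal component has length $\lambda D\sin\varphi$. Thus $\varphi'=\varphi(p')$ satisfies
$$0<\varphi-\varphi'\le C\eta(\tau-a)D\sin\varphi.$$
By (6.6),
$$\Psi(\varphi)-\Psi(\varphi')\ge\psi(x+\tau\omega)-\psi(p)\ge c(\tau-a)D\sin\varphi\ge\frac c\eta(\varphi-\varphi').$$
So the Hardy–Littlewood maximal function of the measure $d\Psi$ is at least $c/\eta$ at $\varphi$. This measure has mass at most $\pi$. By the weak $(1,1)$ inequality, such angles $\varphi$ form a set of measure at most $C\eta$. Integrating over the half-planes finishes the proof. ∎

### 6.3 Regularity of the trace

We use Nirenberg's difference quotients along tangential flows. Let $d\ge2$, and let $\Phi_t$ be the flow of one of the fields $\partial_i\zeta\,e_j-\partial_j\zeta\,e_i$. These fields are $C^2$ and divergence free, and they span the tangent spaces of $\partial\Omega$. The flow preserves $\zeta$ and $dx$, hence also $\sigma$ and $m$. Moreover $\|\Phi_t-\mathrm{id}\|_{C^2}\le C|t|$ for $|t|\le1$. Write $T_tu=u\circ\Phi_t$.

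**Lemma 10.** For $|t|\le1$, $\ |\mathcal E(T_tu,T_tw)-\mathcal E(u,w)|\le C|t|^{1/2}\|u\|_s\|w\|_s$.

*Proof.* Write $\Phi=\Phi_t$. By (6.4), $\mathcal E(T_{-t}u,T_{-t}w)$ is obtained from $\mathcal E(u,w)$ by replacing $k(x,y)1_{x\sim y}$ with $k(\Phi x,\Phi y)1_{\Phi x\sim\Phi y}$. We estimate the effect of this replacement. Write $y=x+\ell\omega$.

*Pairs with $x\sim y$ and $\Phi x\sim\Phi y$.* We have $|\Phi x-\Phi y|=\ell(1+O(t))$. For $x\in\partial\Omega$, the identity $D\Phi(x)^T\nabla\zeta(\Phi x)=\nabla\zeta(x)$ and Taylor's formula give
$$\nu(\Phi x,\Phi y)=\nu(x,y)+O(t\ell^2),\qquad\nu(x,y)\le C(d_y+\ell^2). \tag{6.7}$$
Hence $|k(\Phi x,\Phi y)-k(x,y)|\le C|t|(k+k')$. Here $k'$ equals $0$, $\ell^{2-d-2s}$ or $\ell^{4-d-2s}$ according as $i=0$, $1$ or $2$.

The integral $\int k'(x,y)\,dm(y)$ is at most $Cd_x^{1-2s}$ for $x\in\Omega$, and at most $C$ for $x\in\partial\Omega$. By (1.7) and the trace theorem, $\iint|u(x)-u(y)|^2k'\le C\|u\|_s^2$. So these pairs contribute at most $C|t|\|u\|_s\|w\|_s$.

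*Pairs in $Z_t=\{x\sim y,\ \Phi x\not\sim\Phi y\}$.* For some $a\in(0,\ell)$, the point $(1-\frac a\ell)\Phi x+\frac a\ell\Phi y$ is outside $\Omega$. It lies within $C|t|a(\ell-a)$ of $\Phi(x+a\omega)$. Therefore $d_{x+a\omega}\le C|t|a(\ell-a)$.

Since $\ell\le\tau(x,\omega)$, it follows that $\omega\in\Theta_{C|t|}(x)$. By (6.2), $d_x+d_y\le C\ell^2$. Thus $\ell\ge c\sqrt{d_x}$, and by (6.7) $\nu(x,y)\le C\ell^2$ if $x\in\partial\Omega$.

Use polar coordinates for $y\in\Omega$ and the Jacobian from §6.1 for $y\in\partial\Omega$. For $x\in\Omega$, Lemma 9 gives
$$\int1_{Z_t}k\,dm(y)\le C|t|\Big(\int_{c\sqrt{d_x}}^\infty\ell^{-1-2s}d\ell+d_x^{-s}\Big)\le C|t|\,d_x^{-s}.$$
For $x\in\partial\Omega$ it gives
$$\int1_{Z_t}k\,dm(y)\le C|t|\Big(\int_0^{\operatorname{diam}\Omega}\ell^{1-2s}d\ell+1\Big)\le C|t|.$$
The set $Z_t$ is symmetric and $s<1$. So (1.7) and the trace theorem yield $\iint_{Z_t}|u(x)-u(y)|^2k\le C|t|\|u\|_s^2$. By Cauchy–Schwarz, $Z_t$ contributes at most $C|t|^{1/2}\|u\|_s\,\mathcal E(w)^{1/2}$.

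*Pairs with $x\not\sim y$ and $\Phi x\sim\Phi y$.* The map $\Phi\times\Phi$ sends these pairs onto $Z_{-t}$, so the previous bound applies to $T_{-t}u$ and $T_{-t}w$. ∎

**Lemma 11.** Let $u=Rg$ and $b=u|_{\partial\Omega}$. Then $\|b\|_{H^\beta(\partial\Omega)}\le C\|g\|$ for every $0<\beta<s$.

*Proof.* For $d=1$ this is the trace theorem. Let $d\ge2$ and $\|g\|=1$. By interpolation, $\|T_tw-w\|\le C|t|^a\|w\|_{H^a}$ for $0\le a\le1$, both on $\Omega$ and on $\partial\Omega$. By Lemma 10,
$$\mathcal E_1(T_tu-u,w)=\langle g,T_{-t}w-w\rangle+O(|t|^{1/2}\|w\|_s)=O(|t|^{1/2}\|w\|_s).$$
Thus $\|T_tu-u\|_s\le C|t|^{1/2}$. Taking traces,
$$\|(T_t-1)^2b\|\le C|t|^{s-1/2}\|(T_t-1)b\|_{H^{s-1/2}(\partial\Omega)}\le C|t|^s.$$
Now iterate Marchaud's identity $2(T_t-1)=(T_{2t}-1)-(T_t-1)^2$. Since $s<1$, this gives $\|(T_t-1)b\|\le C|t|^s$.

Near any boundary point, $d-1$ of the fields form a frame. Their flows parametrise nearby points by $z'=\Phi^1_{t_1}\circ\dots\circ\Phi^{d-1}_{t_{d-1}}(z)$, with bounded Jacobian and with $|z'-z|$ comparable to $|\mathbf t|$. The squared Gagliardo seminorm of $b$ is therefore at most
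$$C+C\int_{|\mathbf t|<1}|\mathbf t|^{2s-(d-1)-2\beta}d\mathbf t<\infty.\qquad∎$$

### 6.4 Reduction to the Dirichlet problem

We use the following theorem of Borthagaray and Nochetto [BN, Corollary 1.1 with $q=2$].

> Let $\Omega$ be a bounded Lipschitz domain, $\frac12<s<1$ and $0<\beta<\frac12$. If $u_0\in\widetilde H^s$ solves $(-\Delta)^su_0=\mathsf f$ in $\Omega$ with $\mathsf f\in H^{-s+\beta}(\Omega)=(\widetilde H^{s-\beta})'$, then $\|u_0\|_{H^{s+\beta}(\mathbb R^d)}\le C\|\mathsf f\|_{H^{-s+\beta}(\Omega)}$.

Let $\|g\|=1$, $u=Rg$ and $0<\delta<s-\frac12$. By Lemma 11 there is $u_1$ with the same trace as $u$ and $\|u_1\|_{H^{1+\delta}(\Omega)}\le C$. Then $u_0=u-u_1\in\widetilde H^s$.

Let $\phi,w\in C_c^\infty(\Omega)$. On each line $\phi=\sum_I\phi_I$. For distinct chords of that line, $[\phi_I,w_{I'}]_s=-2\iint_{I\times I'}\phi(t)w(t')|t-t'|^{-1-2s}$. So (6.3) gives
$$\mathcal E(\phi,w)=\frac\kappa2\iint_{\mathbb R^{2d}}\frac{(\phi(x)-\phi(y))(w(x)-w(y))}{|x-y|^{d+2s}}+\kappa\iint_{x\not\sim y}\frac{\phi(x)w(y)}{|x-y|^{d+2s}}. \tag{6.8}$$
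Since $\int_{\Omega^c}|x-y|^{-d-2\beta}dy\ge cd_x^{-2\beta}$, every $\psi$ vanishing outside $\Omega$ satisfies
$$\|d_x^{-\beta}\psi\|^2+\int[1_I\psi]_\beta^2\,dI\le C\|\psi\|^2_{H^\beta(\mathbb R^d)}\qquad(0<\beta<1). \tag{6.9}$$
For the second term, pairs of points in $I$ give part of the Gagliardo seminorm, and pairs with one point outside $I$ give at most $C\|d_x^{-\beta}\psi\|^2$.

By (6.2), the last term of (6.8) is bounded by
$$C\iint d_x^{-s}|\phi(x)|\,|w(y)|\;\frac{1_{\{d_x+d_y\le C|x-y|^2\}}}{|x-y|^d}\,dx\,dy.$$
The symmetric kernel here has integral at most $C\ell$ over each dyadic shell $|x-y|\approx\ell$. By Schur's test and (6.9), the term is at most $C\|\phi\|_{H^s(\mathbb R^d)}\|w\|$. So (6.8) and this bound extend to $\phi=u_0$.

Next, $((u_1)_I)'=1_I\,\omega\cdot\nabla u_1$. Plancherel's theorem on the line gives
$$|[(u_1)_I,w_I]_s|\le C\,[1_I\,\omega\cdot\nabla u_1]_\delta\;[1_Iw]_{2s-1-\delta}.$$
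By (6.3), (6.9) and (1.7), it follows that $|\mathcal E(u_1,w)|\le C\|w\|_{H^{2s-1-\delta}(\mathbb R^d)}$.

Finally, $\mathcal E(u_0,w)=\langle g-u,w\rangle-\mathcal E(u_1,w)$. With (6.8), this shows that $(-\Delta)^su_0$ is bounded in $(\widetilde H^{2s-1-\delta})'$. The quoted theorem with $\beta=1+\delta-s\in(0,\frac12)$ gives $\|u_0\|_{H^{1+\delta}}\le C$. This proves (6.1) and Theorem 2. ∎

## 7. Proof of Theorem 3

**Part 1.** The function $\rho(t)$ is non-constant for every $t$, because $e^{-tL}$ is injective and fixes constants. Choose $\psi\in C_c^\infty((t_1,t_2)\times\Omega)$ and an index $i$ with $\iint\rho\,\partial_i\psi\ne0$.

Let $\chi(v)=v_i1_{\{1<|v|<2\}}$ and $m_\varepsilon=\int\chi(\varepsilon v)^2F\,dv$. By (1.1), $\varepsilon^{-2s}m_\varepsilon$ has a positive limit. Test the equation for $h=f^\varepsilon/F$ against $\phi=\psi\,\chi(\varepsilon v)$. Since $P\phi=0$,
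$$\int\langle h,\ \varepsilon^{2s}\partial_t\phi+\varepsilon v\cdot\nabla\phi-\phi\rangle\,dt=0.$$
Writing $h=\rho^\varepsilon+P^\perp h$, we get
$$m_\varepsilon\Big|\iint\rho^\varepsilon\partial_i\psi\Big|\le Cm_\varepsilon^{1/2}\|P^\perp h\|_{L^2(t_1,t_2;H)}.$$
By Theorem 1, $\rho^\varepsilon\to\rho$. Since $\|P^\perp h\|\le\|h-\rho\|$, the claim follows.

**Part 2.** Here $\mu-\mu_\varepsilon\ge0$. The total mass of $\mu_\varepsilon$ is $\varepsilon^{-2s}$, so $(\mu-\mu_\varepsilon)([\varepsilon/M,\varepsilon])\ge\varepsilon^{-2s}$ for a large fixed $M$.

Let $g=\rho_{in}$. Then $u=Rg$ is non-constant, and (4.3) and (3.6) give
$$\langle(R_\varepsilon-R)g,g\rangle\ge\int q_r(u)\,d(\mu-\mu_\varepsilon)\ge c\,\varepsilon^{2-2s}.$$
By (5.3) with $\lambda_0=1$,
$$\int_0^\infty e^{-t}\langle\rho^\varepsilon(t)-\rho(t),g\rangle\,dt=\langle(PN_\varepsilon(1)P-R)g,g\rangle\ge c\,\varepsilon^{2-2s}-C\varepsilon^{2s}.$$
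Since $2s>2-2s$, the claim follows. ∎
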